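\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cb}{_{\mathrm{cb}}}
\newcommand{\Ad}{\operatorname{Ad}}
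\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Central measures, percolation and the\vspace{0.5ex}\\ C$^*$-tensor categories of totally disconnected groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $\cC$ be the rigid C$^*$-tensor category that Arano and Vaes associated with a totally disconnected group $G$ and a compact open subgroup $K$. We prove that property~(T) for $\cC$ is equivalent to property~(T) for $G$ whenever $G$ has no infinite compact normal subgroup, and we reduce the general case to one compact normal subgroup. When $G$ acts on a bipartite graph, we characterize the Haagerup property of $\cC$ by invariant percolation and its weak amenability by counting orbits of walks. For arbitrary $G$, we show that $\cC$ has the approximation property if and only if $G$ has it. We then make the criteria explicit for all $p$-adic Lie groups and for locally decomposable groups acting on trees.
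\end{abstract}

\section{Introduction}

Amenability, the Haagerup property, weak amenability and property~(T) all make sense for a rigid C$^*$-tensor category, and hence for the standard invariant of a subfactor, see \cite{Po99,PV14}. A large supply of examples was found by Arano and Vaes in \cite{AV16}. They attach a category $\cC = \cC(K<G)$ to every compact open subgroup $K$ of a totally disconnected group $G$. When $G$ acts on a suitable bipartite graph $\cG$, they realize $\cC$ by a hyperfinite subfactor $N \subset M$.

The main theorems of \cite{AV16}, recalled in Section \ref{sec.measures}, say that $\cC$ has property~(T), has the Haagerup property or is weakly amenable precisely when $G$ has the same property and a second condition holds. This second condition concerns probability measures near the identity of $G$ that are invariant, or almost invariant, under conjugation. In \cite{AV16}, it is decided for $\SL(k,F)$, for a group with nondiscrete center and for completions of Baumslag--Solitar groups, each time by a separate argument. Later work on these categories concerns their fiber functors \cite{VV18} and their $L^2$-Betti numbers \cite{Va20}.

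In this paper, we analyze the second conditions in general. For property~(T), the condition disappears as soon as $G$ has no infinite compact normal subgroup: \emph{for such a group, $\cC$ has property~(T) if and only if $G$ has property~(T)}, see Theorem \ref{thm.T}. This covers every locally primitive action on a graph. For general $G$, only the measures on one compact normal subgroup $W$ matter, and if $G$ has property~(T), then so has the category of $G/W$. The reason is a result on groups: in a compactly generated totally disconnected group, every conjugation invariant probability measure lives on elements with a relatively compact conjugacy class (Theorem \ref{thm.central}). For connected groups, this statement is due to Greenleaf, Moskowitz and Rothschild \cite{GMR74}.

For the Haagerup property and weak amenability, we replace the measures by data on the graph $\cG$. In Theorem \ref{thm.perc}, we prove that the Haagerup property of $\cC$ and the relative property~(T) of $\Rep K \subset \cC$ are governed by the pointwise stabilizers of clusters in invariant percolations. Percolation characterizations for groups were obtained in \cite{BLPS99} for amenability and in \cite{MR23} for the Haagerup property and property~(T). In Theorem \ref{thm.WA}, we prove that $\cC$ is weakly amenable if and only if $G$ is weakly amenable and
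$$\lim_n \bigl( \text{number of $G$-orbits of walks of length $2n$ in $\cG$} \bigr)^{1/n} = [M:N] \; .$$
The same equality for \emph{closed} walks is Popa's criterion for amenability \cite{Po94,Po99}.

The approximation property (AP) of Haagerup and Kraus \cite{HK94} was defined for tensor categories in \cite{DKV23}. Here no second condition is needed at all: in Theorem \ref{thm.AP}, we show that $\cC$ has the AP if and only if $G$ has the AP.

In Section \ref{sec.examples}, we treat two classes of groups. For a $p$-adic Lie group, all conditions can be read off from the adjoint representation and the compact normal subgroups. For a nondiscrete, nonamenable, locally decomposable group acting on a tree, $\cC$ has the Haagerup property but is not weakly amenable. This applies to the full automorphism group of a biregular tree and gives irreducible hyperfinite subfactors with this behavior, starting at index $6$.

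As in \cite{AV16}, totally disconnected groups are assumed to be locally compact and second countable. We write $m$ for a left Haar measure, $\Delta$ for the modular function, $\lambda$ for the left regular representation and $h_L$ for the Haar probability measure of a compact subgroup $L$.

\section{Almost central measures}\label{sec.measures}

Let $G$ be a totally disconnected group and $K<G$ a compact open subgroup. The category $\cC = \cC(K<G)$ consists of the finite rank $G$-equivariant Hilbert $L^\infty(G/K)$-bimodules. We only need it through the results of \cite{AV16} quoted below and in Section \ref{sec.AP}.

Denote by $x \cdot \mu$ the image of a measure $\mu$ under $g \mapsto xgx^{-1}$. We call $\mu$ \emph{central} if $x \cdot \mu = \mu$ for all $x \in G$. We call a sequence of probability measures $\mu_n$ \emph{almost central} if $\mu_n \to \delta_e$ weakly$^*$ and $\|x \cdot \mu_n - \mu_n\| \to 0$ uniformly for $x$ in compact sets.

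A measure $\mu$ is $c_0$ if $\lambda(\mu) \in C^*_r(G)$. When $\mu$ is supported on $K$, this means that $\|\pi(\mu)\| \to 0$ as $\pi \to \infty$ in $\Irr(K)$. Restrictions of $c_0$ probability measures to Borel sets are $c_0$ by \cite[Lemma 3.5]{AV16}. Absolute continuity refers to $m$, and it implies the $c_0$ property.

\begin{theorem}[{\cite[Theorems 4.1 and 6.1]{AV16}}]\label{thm.AV}
The category $\cC$ is amenable if and only if $G$ is amenable. Moreover, the following hold.
\begin{enumerate}
\item $\cC$ has property~(T) if and only if $G$ has property~(T) and every sequence of central probability measures converging weakly$^*$ to $\delta_e$ converges in norm.
\item $\cC$ has the Haagerup property if and only if $G$ has the Haagerup property and admits an almost central sequence of $c_0$ measures.
\item $\Rep K \subset \cC$ has the relative property~(T) if and only if every almost central sequence converges to $\delta_e$ in norm.
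\item $\cC$ is weakly amenable if and only if $G$ is weakly amenable and admits an almost central sequence of absolutely continuous measures. The Cowling--Haagerup constants then satisfy $\Lambda(\cC) = \Lambda(G)$.
\end{enumerate}
\end{theorem}

If the condition in 3 fails, we can pass to a subsequence, remove the atom at $e$ and normalize. So it fails if and only if there is an almost central sequence with $\mu_n(\{e\}) = 0$ for all $n$. Groups with a sequence as in 4 are known as quasi-SIN groups, see \cite{LR84}.

By a \emph{graph action} $(G,\cG)$, we mean a connected, locally finite, bipartite graph $\cG$ without multiple edges, with vertex set $V = V_+ \sqcup V_-$, together with a closed subgroup $G < \Aut(\cG)$ whose orbits on $V$ are $V_+$ and $V_-$. We write $G_S$ for the pointwise stabilizer of $S \subset V$. We fix $o \in V_+$ and take $K = G_o$. By \cite[Proposition 2.5]{AV16}, a graph action gives a hyperfinite subfactor $N \subset M$ whose category of $N$-bimodules is $\cC$ and whose index is $\delta^2$, where
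\begin{equation}\label{eq.delta}
\delta = \sum_{w \sim v} \bigl( m(G_w) / m(G_v) \bigr)^{1/2} \quad\text{for every}\;\; v \in V \; .
\end{equation}

An \emph{equivariant family} $\nu = (\nu_v)_{v \in V}$ consists of probability measures $\nu_v$ on $G_v$ with $\nu_{xv} = x \cdot \nu_v$ for all $x \in G$. Its \emph{defect} is $\df(\nu) = \max_{v \sim w} \|\nu_v - \nu_w\|$.

\begin{lemma}\label{lem.family}
Let $(G,\cG)$ be a graph action. If $\nu^n$ are equivariant families with $\df(\nu^n) \to 0$, then $(\nu^n_o)$ is almost central.

Conversely, if $G$ admits an almost central sequence of measures that are absolutely continuous, resp.\ $c_0$, resp.\ without atom at $e$, then there are equivariant families of arbitrarily small defect that consist of such measures.
\end{lemma}
\begin{proof}
We have $\|\nu_v - \nu_o\| \leq d(o,v) \df(\nu)$. This bounds $\nu_o(G \setminus G_v)$, and for $v = xo$ it bounds $\|x \cdot \nu_o - \nu_o\|$. The finite intersections of the groups $G_v$ form a neighborhood basis at $e$, so the first statement follows.

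For the converse, let $(\mu_n)$ be almost central and fix $v_\pm \in V_\pm$. For large $n$, restrict $\mu_n$ to $G_{v_\pm}$, normalize, and average over conjugation by $G_{v_\pm}$. These operations preserve each of the three properties. The resulting measures $\nu^n_{v_\pm}$ extend to an equivariant family, and $\|\nu^n_v - \mu_n\| \to 0$ for every $v$. There are finitely many orbits of edges, so $\df(\nu^n) \to 0$.
\end{proof}

\begin{remark}\label{rem.reduction}
For an arbitrary $G$, the conditions on measures in Theorem \ref{thm.AV}.2 and \ref{thm.AV}.4 reduce to graph actions. Let $O < G$ be a compactly generated open subgroup, $L<O$ a compact open subgroup and $L_0 = \bigcap_{x \in O} xLx^{-1}$. Choose a compact $L$-biinvariant generating set $\Sigma \supset L$ of $O$. Take $V_\pm = O/L$ and join $xL \in V_+$ to $yL \in V_-$ when $x^{-1}y \in \Sigma$. This is a graph action of $O/L_0$.

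Now $G$ has an almost central sequence of $c_0$, resp.\ absolutely continuous, measures if and only if all these groups $O/L_0$ have one. In one direction, restrict to $O$, normalize and push forward. In the other, lift to $L_0$-invariant measures on $O$, and use a diagonal argument as $O$ increases to $G$ and $L$ decreases to $\{e\}$. The $c_0$ property is preserved because $C^*_r(O/L_0) = \lambda(h_{L_0}) C^*_r(O)$.
\end{remark}

\section{\boldmath Property (T) for $\cC(K<G)$}\label{sec.T}

We start by locating the central measures.

\begin{theorem}\label{thm.central}
Let $G$ be a compactly generated totally disconnected group. There are closed normal subgroups $W < H$ of $G$, with $W$ compact and open in $H$, such that the following hold.
\begin{enumerate}
\item Every central probability measure on $G$ is supported on $H$.
\item Every element of $H$ has a relatively compact conjugacy class in $G$.
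\item For every compact normal subgroup $W'$ of $G$, the index $[W' : W' \cap W]$ is finite.
\end{enumerate}
\end{theorem}

A central measure gives a central element of the group von Neumann algebra. We show that on a spectral subspace of this element, the vectors fixed by an open subgroup of $H$ form a $G$-invariant subspace. The idea of comparing a compact open subgroup with finitely many of its conjugates is borrowed from the proof in \cite{CM11} that compactly generated residually discrete groups are SIN.

\begin{proof}
Since $G$ is second countable, a countable convex combination gives a central probability measure $\mu$ whose support contains the support of every other one. In particular, we may take $\mu$ symmetric. Let $H$ be the closed subgroup generated by $\supp \mu$. Then $H$ is normal and 1 holds.

\emph{Step 1: $H$ is amenable.} This follows from \cite{BDL16}, but the classical Choquet--Deny argument suffices. Let $H$ act continuously and affinely on a nonempty compact convex set $Q$. We may assume that $Q$ has no proper nonempty closed convex invariant subset. The continuous affine map $q \mapsto \int gq \, d\mu(g)$ has a fixed point. It commutes with $H$ because $\mu$ is central, so it is the identity on $Q$. An extreme point of $Q$ is therefore fixed by $\supp \mu$, and hence by $H$.

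\emph{Step 2: a uniform estimate.} Fix a compact open subgroup $K<G$ and a finite set $\Sigma = \Sigma^{-1}$ such that $K \cup \Sigma$ generates $G$. Put
$$U = K \cap H \; , \qquad U_1 = U \cap \bigcap_{s \in \Sigma} sUs^{-1} \; , \qquad P = \lambda(\mu) \; .$$
Then $U_1$ is open in $H$, and $P$ is a self-adjoint contraction on $L^2(G)$ that commutes with $\lambda(G)$. We claim that there is a $C > 0$ such that
\begin{equation}\label{eq.gap}
\|\lambda_u \xi - \xi\|^2 \leq C \, \langle (1-P)\xi,\xi \rangle \quad\text{for all $u \in U$ and all $U_1$-invariant $\xi \in L^2(G)$.}
\end{equation}
Let $\xi$ be $U_1$-invariant. The function $\ell(g) = \|\lambda_g \xi - \xi\|$ is subadditive and constant on the cosets $gU_1$, and $\int \ell^2 \, d\mu = 2 \langle (1-P)\xi,\xi\rangle$. For $g \in \supp \mu$, we have $\mu(gU_1) > 0$ and
$$\ell(g)^2 \leq 2 \, \mu(gU_1)^{-1} \, \langle (1-P)\xi,\xi\rangle \; .$$
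The finite products of elements of $\supp \mu$ are dense in $H$. So each of the finitely many cosets in $U/U_1$ contains such a product. Fixing these products once and for all, we get \eqref{eq.gap} by subadditivity.

\emph{Step 3: an invariant subspace.} Choose $\eps > 0$ with $C \eps < 1$ and let $\cK$ be the range of the spectral projection $1_{[1-\eps,1]}(P)$. This subspace is $G$-invariant. Write $\cK^L$ for its subspace of $L$-invariant vectors.

The restriction of $\lambda$ to $H$ is a multiple of the regular representation of $H$. By Step 1, it has almost invariant unit vectors $\xi_n$. Averaging over $U$, we may assume that they are $U$-invariant. Since $\langle P \xi_n,\xi_n\rangle \to 1$, their projections onto $\cK$ are eventually nonzero. So $\cK^U \neq \{0\}$.

If $\xi \in \cK^{U_1}$ is orthogonal to $\cK^U$, then $\lambda(h_U)\xi = 0$, and \eqref{eq.gap} gives
$$\|\xi\|^2 = \|\lambda(h_U)\xi - \xi\|^2 \leq C \eps \, \|\xi\|^2 \; .$$
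Hence $\xi = 0$, and we have proved that $\cK^{U_1} = \cK^U$. For $s \in \Sigma$, it follows that
$$\lambda_s \, \cK^U = \cK^{sUs^{-1}} \subset \cK^{U_1} = \cK^U \; .$$
Since $K$ normalizes $U$, the subspace $\cK^U$ is $G$-invariant.

\emph{Step 4: conclusion.} Let $W$ be the smallest closed normal subgroup of $G$ containing $U$. It is an open subgroup of $H$. By Step 3, $W$ fixes a nonzero vector of $L^2(G)$. The coefficients of $\lambda$ vanish at infinity, so $W$ is compact.

The image of $\mu$ in the discrete group $H/W$ is invariant under conjugation by $G$. So each of its atoms has a finite $G$-conjugacy class. The atoms generate $H/W$, and 2 follows. Finally, if $W'$ is a compact normal subgroup, then $h_{W'}$ is central. Thus $W' < H$ and $W' \cap W$ is open in $W'$. This proves 3.
\end{proof}

Groups with property~(T) are compactly generated, so Theorem \ref{thm.central} applies to them.

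\begin{theorem}\label{thm.T}
Let $G$ be a totally disconnected group, $K<G$ a compact open subgroup and $\cC = \cC(K<G)$.
\begin{enumerate}
\item If $G$ has no infinite compact normal subgroup, then $\cC$ has property~(T) if and only if $G$ has property~(T).
\item Assume that $G$ has property~(T) and take $W$ as in Theorem \ref{thm.central}. Then $\cC$ has property~(T) if and only if every sequence of $\Ad G$-invariant probability measures on $W$ converging weakly$^*$ to $\delta_e$ converges in norm.
\item If $G$ has property~(T), then $\cC(KW/W < G/W)$ has property~(T).
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove 2. Choose an open neighborhood $\Omega$ of $e$ with $\Omega \cap H \subset W$. If $\mu_n$ are central probability measures converging weakly$^*$ to $\delta_e$, then $\mu_n(W) \geq \mu_n(\Omega) \to 1$. So $\mu_n$ is asymptotically equal in norm to its normalized restriction to $W$, which is again central. Now apply Theorem \ref{thm.AV}.1.

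The condition in 2 is automatic when $W$ is finite, and 1 follows. By Theorem \ref{thm.central}.3, every compact normal subgroup of $G/W$ is finite. So 3 follows from 1.
\end{proof}

In particular, the category of $\SL(k,F)$ has property~(T) for $k \geq 3$ and every non-archimedean local field $F$. Characteristic $2$ was excluded in \cite[Proposition 4.2]{AV16}. For subfactors, we get the following local criterion.

\begin{corollary}\label{cor.primitive}
Let $(G,\cG)$ be a graph action such that every $G_v$ acts primitively on the neighbors of $v$. Then the standard invariant of $N \subset M$ has property~(T) if and only if $G$ has property~(T).
\end{corollary}
\begin{proof}
We may assume that $\cG$ is infinite, since otherwise $G$ is finite. Let $W'$ be a compact normal subgroup. By primitivity, $W' \cap G_v$ acts trivially or transitively on the neighbors of $v$. If it is transitive for some $v \in V_\pm$, this holds for all $v \in V_\pm$. Then $V_\mp$ is a single $W'$-orbit and thus finite, which is impossible. So $W' \cap G_v$ fixes the neighbors of $v$ for every $v$. By connectedness, $W' \cap G_v = \{e\}$. Hence $W'$ is finite and Theorem \ref{thm.T}.1 applies.
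\end{proof}

\begin{example}
When $W$ is infinite, the condition in Theorem \ref{thm.T}.2 can go either way. Take $\Gamma = \SL(3,\mathbb{F}_p[t])$, $G = W \rtimes \Gamma$ and $K = W$, so that $G$ has property~(T). If $W = (\Z/2\Z)^\Gamma$, Bernoulli measures with small parameter violate the condition. If $W$ is the Pontryagin dual of $\mathbb{F}_p[t]^3$, the condition holds, because $\mathbb{F}_p[t]^3 \rtimes \Gamma$ has property~(T).
\end{example}

\section{\boldmath Haagerup property and relative property (T) for $\cC(K<G)$}\label{sec.perc}

Fix a graph action $(G,\cG)$. An \emph{invariant percolation} is a random set of edges, called open, whose law is $G$-invariant. We call it \emph{$\eps$-dense} if every edge is open with probability at least $1-\eps$. Let $S(v)$ be the set of vertices joined to $v$ by an open path, including $v$ itself, and write $S = S(o)$. Then $G_S$ is a random closed subgroup of $K$. For $\pi \in \Irr(K)$, put
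$$\tau(\pi) = \E \bigl( \dim(\pi^{G_S}) / \dim(\pi) \bigr) \; ,$$
where $\pi^{G_S}$ is the space of $G_S$-invariant vectors. There is no measurability issue, since $h_{G_S}$ is the weak$^*$ limit of the Haar measures of the stabilizers of $S \cap B(o,n)$.

\begin{theorem}\label{thm.perc}
Let $(G,\cG)$ be a graph action.
\begin{enumerate}
\item $\cC$ has the Haagerup property if and only if $G$ has the Haagerup property and, for every $\eps > 0$, there is an $\eps$-dense invariant percolation with $\tau(\pi) \to 0$ as $\pi \to \infty$.
\item $\Rep K \subset \cC$ fails to have the relative property~(T) if and only if, for every $\eps > 0$, there is an $\eps$-dense invariant percolation with $G_S \neq \{e\}$ almost surely.
\end{enumerate}
\end{theorem}

To build percolations out of measures, we use the simultaneous coupling known as correlated sampling, see \cite{KT02,AS19}. We include the argument because we need the coupling to be equivariant.

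\begin{lemma}\label{lem.coupling}
Let $\nu$ be an equivariant family. There are random elements $g_v \in G_v$, $v \in V$, such that $g_v$ has law $\nu_v$, such that $\mathbb{P}(g_v \neq g_w) \leq \|\nu_v - \nu_w\|$, and such that the edges $vw$ with $g_v = g_w$ form an invariant percolation.
\end{lemma}
\begin{proof}
Enumerate $V = \{v_1,v_2,\ldots\}$, choose a finite measure $\beta$ equivalent to $\sum_i 2^{-i}\nu_{v_i}$ and put $f_v = d\nu_v/d\beta$. Take a Poisson point process on $G \times (0,\infty) \times (0,\infty)$ with intensity $d\beta(g) \, ds \, dt$. Among its points $(g,s,t)$ with $s < f_v(g)$, almost surely there is a unique one with minimal $t$. Let $g_v$ be its first coordinate. Then $g_v$ has law $\nu_v$.

We have $g_v = g_w$ whenever the first point with $s < \max(f_v,f_w)(g)$ satisfies $s < \min(f_v,f_w)(g)$. Therefore,
$$\mathbb{P}(g_v \neq g_w) \leq \frac{\int |f_v - f_w| \, d\beta}{\int \max(f_v,f_w) \, d\beta} \leq \|\nu_v - \nu_w\| \; .$$
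Replacing $\beta$ by an equivalent measure amounts to rescaling $s$ by a Radon--Nikodym derivative, so it does not change the joint law of $(g_v)$. Since $x \cdot \beta$ is equivalent to $\beta$, the families $(x g_v x^{-1})_v$ and $(g_{xv})_v$ have the same law for every $x \in G$. The invariance follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.perc}]
Given an $\eps$-dense invariant percolation, put $\nu_v = \E(h_{G_{S(v)}})$. This is an equivariant family. Since $S(v) = S(w)$ when $vw$ is open, its defect is at most $2\eps$. For $\pi \in \Irr(K)$, the operator $\pi(\nu_o)$ commutes with $\pi(K)$ and has normalized trace $\tau(\pi)$, so it equals $\tau(\pi) 1$. Thus $\nu_o$ is $c_0$ if $\tau(\pi) \to 0$. Also, $\nu_o(\{e\}) \leq 1/2$ if $G_S \neq \{e\}$ almost surely. By Lemma \ref{lem.family} and Theorem \ref{thm.AV}, the conditions in 1 and 2 are sufficient.

Assume that $\Rep K \subset \cC$ does not have the relative property~(T). By Lemma \ref{lem.family}, there is an equivariant family of defect at most $\eps$ without atoms at $e$. The percolation of Lemma \ref{lem.coupling} is $\eps$-dense. For every $v \in S$, we have $g_o = g_v \in G_v$. So $g_o \in G_S$, and $g_o \neq e$ almost surely. This proves 2.

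Finally, assume that $\cC$ has the Haagerup property. Then so has $G$. By Lemma \ref{lem.family}, we can choose equivariant families $\nu^n$, $n \geq 1$, of $c_0$ measures with $\sum_n n \df(\nu^n) \leq \eps$. For each $n$, take $n$ copies $(g^{n,j}_v)_v$, $1 \leq j \leq n$, of the coupling for $\nu^n$, all of them independent. Declare $vw$ open if $g^{n,j}_v = g^{n,j}_w$ for all $n$ and $j$. This is an $\eps$-dense invariant percolation and, as before, every $g_o^{n,j}$ belongs to $G_S$.

Fix $n$ and $\pi \in \Irr(K)$, and put $Y = n^{-1} \sum_j \pi(g_o^{n,j})$. The projection $q = \pi(h_{G_S})$ satisfies $qY = q$, so that $q = Y^* q Y \leq Y^* Y$. Writing $\tr$ for the normalized trace and using independence, we get
$$\tau(\pi) \leq \E(\tr(Y^*Y)) \leq \frac{1}{n} + \|\pi(\nu^n_o)\|^2 \; .$$
Hence $\limsup_{\pi \to \infty} \tau(\pi) \leq 1/n$ for every $n$. This proves 1.
\end{proof}

\section{\boldmath Weak amenability of $\cC(K<G)$}\label{sec.WA}

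Given a graph action, denote by $a_n$ the number of $G$-orbits of walks $v_0 \sim v_1 \sim \cdots \sim v_{2n}$ with $v_0 \in V_+$. Backtracking is allowed. The following result is a Kesten type criterion. For lamplighter groups, the model is the inverted orbit criterion for extensive amenability in \cite{JMMS18}.

\begin{theorem}\label{thm.WA}
Let $(G,\cG)$ be a graph action with associated subfactor $N \subset M$. The limit of $a_n^{1/n}$ exists and is at most $[M:N]$. The category $\cC$ is weakly amenable if and only if $G$ is weakly amenable and
$$\lim_n a_n^{1/n} = [M:N] \; .$$
\end{theorem}
\begin{proof}
Write $m_v = m(G_v)$ and let $\sigma$ be the conjugation representation of $G$ on $L^2(G)$, given by
\begin{equation}\label{eq.sigma}
(\sigma(x)\xi)(g) = \Delta(x)^{1/2} \, \xi(x^{-1}gx) \; .
\end{equation}
Let $\cH_\pm$ be the Hilbert space of families $(\xi_v)_{v \in V_\pm}$ with $\xi_v \in L^2(G_v) \subset L^2(G)$ and $\xi_{xv} = \sigma(x)\xi_v$. The scalar product is $\langle \xi_v,\xi'_v \rangle$, which does not depend on $v \in V_\pm$. Define $T : \cH_- \to \cH_+$ and $T' : \cH_+ \to \cH_-$ by the same formula, sending $\xi$ to the family
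$$v \mapsto 1_{G_v} \sum_{w \sim v} (m_w/m_v)^{1/2} \, \xi_w \; .$$

Choose a finite set $\mathcal{E}$ of representatives $vw$, with $v \in V_+$ and $w \in V_-$, for the orbits of edges. Put $\kappa_{vw} = (m_v m_w)^{1/2} / m(G_v \cap G_w)$. The orbit of $vw$ contains $m_v / m(G_v \cap G_w)$ edges at $v$ and $m_w / m(G_v \cap G_w)$ edges at $w$. So for $\xi \in \cH_+$ and $\eta \in \cH_-$,
\begin{equation}\label{eq.form}
\langle T\eta,\xi \rangle = \sum_{vw \in \mathcal{E}} \kappa_{vw} \, \langle \eta_w,\xi_v \rangle = \langle \eta, T'\xi \rangle \; .
\end{equation}
The same count in \eqref{eq.delta} gives $\delta = \sum_{vw \in \mathcal{E}} \kappa_{vw}$. Thus $T' = T^*$ and $\|T\| \leq \delta$.

By \eqref{eq.form}, $\|T\| = \delta$ if and only if there are unit vectors $\xi \in \cH_+$, $\eta \in \cH_-$ making $\max_{v \sim w} \|\xi_v - \eta_w\|$ arbitrarily small. Passing between vectors and densities by $\xi \mapsto |\xi|^2$ and $f \mapsto f^{1/2}$, this holds if and only if there are absolutely continuous equivariant families of arbitrarily small defect. By Lemma \ref{lem.family} and Theorem \ref{thm.AV}.4, it only remains to prove that $\|T\|^2 = \lim_n a_n^{1/n}$.

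Define the unit vector $u \in \cH_+$ by $u_v = m_v^{-1/2} 1_{G_v}$. Along a walk, the weights $(m_w/m_v)^{1/2}$ telescope. We find that
$$((TT^*)^n u)_o = m_o^{-1/2} \sum_\gamma 1_{G_\gamma} \; ,$$
where $\gamma$ runs over the walks of length $2n$ starting at $o$ and $G_\gamma$ is the pointwise stabilizer of $\gamma$. The $K$-orbit of $\gamma$ has $[K:G_\gamma]$ elements. Therefore,
$$\langle (TT^*)^n u,u \rangle = \sum_\gamma [K : G_\gamma]^{-1} = a_n \; .$$
So the $a_n$ are the moments of a compactly supported probability measure on $[0,\infty)$, and $r = \lim_n a_n^{1/n}$ exists and is at most $\|T\|^2$.

The operator $TT^*$ preserves pointwise positivity. If $|\xi_o| \leq c \, u_o$, we thus have $\langle (TT^*)^n \xi,\xi\rangle \leq c^2 a_n$ for all $n$, so that the spectral measure of $\xi$ is supported on $[0,r]$. These vectors $\xi$ are dense in $\cH_+$. Hence $\|T\|^2 = r$.
\end{proof}

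\begin{remark}
Closed subgroups of the automorphism group of a locally finite tree are weakly amenable with constant $1$. So when $\cG$ is a tree, the numbers $a_n$ alone decide whether $\cC$ is weakly amenable.

For general $\cG$, the proof of Theorem \ref{thm.perc} shows that $\lim_n a_n^{1/n} = [M:N]$ if, for every $\eps > 0$, there is an $\eps$-dense invariant percolation with $G_S$ almost surely open. We do not know whether the converse holds.
\end{remark}

\section{\boldmath The approximation property for $\cC(K<G)$}\label{sec.AP}

Let $G$ be any totally disconnected group and $K<G$ a compact open subgroup. The space $M\cb(G)$ of Herz--Schur multipliers has a predual in which $C_c(G)$ is dense, and $G$ has the AP if $1$ lies in the weak$^*$ closure of the Fourier algebra $A(G)$, see \cite{HK94}. Similarly, the space $M\cb(\cC)$ of cb-multipliers on $\Irr(\cC)$ has a predual in which the point evaluations span a dense subspace, and $\cC$ has the AP if $1$ lies in the weak$^*$ closure of the finitely supported multipliers, see \cite[Corollary 5.3]{ALW17} and \cite[Section 8]{DKV23}.

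We recall the description of $M\cb(\cC)$ from \cite[Proposition 5.1, Lemmas 6.2 and 6.3]{AV16}. The irreducible objects are the pairs $(\pi,x)$ with $x \in K \backslash G / K$ and $\pi \in \Irr(K \cap xKx^{-1})$. A cb-multiplier has the form
$$\vphi(\pi,x) = \dim(\pi)^{-1} \int \chi_\pi \, d\mu_x \; ,$$
where $\chi_\pi$ is the character of $\pi$ and the $\mu_x$ are complex measures on $K \cap xKx^{-1}$ with $\mu_{kxk'} = k \cdot \mu_x$ for $k,k' \in K$. Put $\psi_\mu(F)(g) = \int F(hg) \, d\mu(h)$. Such a function $\vphi$ is a cb-multiplier if and only if
$$\Psi : F u_x \mapsto \psi_{\mu_x}(F) \, u_x$$
defines a normal completely bounded map on $L^\infty(G) \rtimes_{\Ad} G$, and then $\|\vphi\|\cb = \|\Psi\|\cb$.

\begin{theorem}\label{thm.AP}
The category $\cC(K<G)$ has the AP if and only if $G$ has the AP.
\end{theorem}
\begin{proof}
For $\vphi \in M\cb(\cC)$, put $\rho(\vphi)(x) = \vphi(1,x) = \mu_x(G)$, where $1$ is the trivial representation. Restricting $\Psi$ to $L(G)$ shows that $\rho : M\cb(\cC) \to M\cb(G)$ is a contraction.

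For $\zeta \in M\cb(G)$, let $\zeta^K$ be its average over left and right translations by $K$, and put $\iota(\zeta)(\pi,x) = \zeta^K(x)$. This corresponds to $\mu_x = \zeta^K(x)\delta_e$ and to the map $F u_x \mapsto \zeta^K(x) F u_x$, whose cb-norm is at most $\|\zeta\|\cb$. So $\iota : M\cb(G) \to M\cb(\cC)$ is a contraction.

The adjoint of $\rho$ maps $C_c(G)$ into the span of the point evaluations, and the adjoint of $\iota$ maps point evaluations into $C_c(G)$. Hence both maps are weak$^*$ continuous. Both are unital. If $\vphi$ is finitely supported, then $\rho(\vphi)$ is locally constant and compactly supported, so it belongs to $A(G)$. Thus the AP passes from $\cC$ to $G$.

Compactly supported functions are dense in $A(G)$. For the converse, it therefore suffices to show that $\iota(\zeta)$ is a weak$^*$ limit of finitely supported multipliers whenever $\zeta$ is $K$-biinvariant and compactly supported. Choose open normal subgroups $L_n$ of $K$ that decrease to $\{e\}$ and are contained in $xKx^{-1}$ for all $x \in \supp \zeta$. Let $\vphi_n$ be given by the measures $\mu_x = \zeta(x) h_{L_n}$. Then $\vphi_n(\pi,x)$ equals $\zeta(x)$ if $\pi$ is trivial on $L_n$, and equals $0$ otherwise. So the $\vphi_n$ are finitely supported and converge pointwise to $\iota(\zeta)$.

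The conditional expectation $\psi_{h_{L_n}}$ on $L^\infty(G)$ commutes with $\Ad K$. Hence there is a normal conditional expectation $E_n$ of $L^\infty(G) \rtimes G$ onto $L^\infty(L_n \backslash G) \rtimes K$ with $E_n(F u_x) = 1_K(x) \, \psi_{h_{L_n}}(F) \, u_x$. The map associated with $\vphi_n$ is the finite sum
$$X \mapsto \sum_{x \in K \backslash G} \zeta(x) \, E_n(X u_x^*) \, u_x \; .$$
So $\|\vphi_n\|\cb \leq \sum_{x \in K \backslash G} |\zeta(x)|$ for all $n$, and $\vphi_n \to \iota(\zeta)$ weakly$^*$.
\end{proof}

\begin{example}
By \cite{AV16}, the category of $\SL(2,\Q_p)$ is not weakly amenable and does not have the Haagerup property. By Theorem \ref{thm.AP}, it does have the AP. By \cite{LS11} and Theorem \ref{thm.AP}, the category of $\SL(k,\Q_p)$ does not have the AP when $k \geq 3$.
\end{example}

\section{\boldmath $p$-adic Lie groups and groups acting on trees}\label{sec.examples}

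Let $G$ be a $p$-adic Lie group with Lie algebra $\fg$. We call an $\Ad G$-invariant subspace or subquotient $\fa$ of $\fg$ \emph{amenable} if the closure of the image of $G$ in $\GL(\fa)$ is amenable. An extension of amenable subquotients is amenable, because the corresponding group of block triangular matrices is amenable.

\begin{theorem}\label{thm.padic}
Let $G$ be a $p$-adic Lie group, $K<G$ a compact open subgroup and $\cC = \cC(K<G)$.
\begin{enumerate}
\item $\cC$ has the Haagerup property if and only if $G$ has the Haagerup property and $\fg$ is amenable.
\item $\cC$ is weakly amenable if and only if $G$ is weakly amenable and $\fg$ is amenable.
\item $\Rep K \subset \cC$ has the relative property~(T) if and only if $\fg$ has no nonzero amenable invariant subspace.
\item $\cC$ has property~(T) if and only if $G$ has property~(T) and has no infinite compact normal subgroup.
\end{enumerate}
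\end{theorem}
\begin{proof}
We use the following standard facts, see \cite{DDMS99}. There are a lattice $\fu \subset \fg$ and an open uniform subgroup $U<G$ such that $\exp : \fu \to U$ is a homeomorphism matching the Haar measures. If $\fa \subset \fg$ is an invariant subspace, it is an ideal and $U_\fa = \exp(\fa \cap \fu)$ is a closed subgroup, which is open only if $\fa = \fg$. For $x$ in a compact subset of $G$ and $X$ in a sufficiently small neighborhood of $0$, we have $x \exp(X) x^{-1} = \exp((\Ad x) X)$.

\emph{Constructing measures.} Let $\fa$ be an amenable invariant subspace and let $A$ be the closure of the image of $G$ in $\GL(\fa)$. By Reiter's condition, there are compactly supported probability measures $\beta_n$ on $A$ that are asymptotically left invariant in norm, uniformly on compact sets. Choose lattices $\fa_n \subset \fa$ with $(\supp \beta_n) \fa_n \subset p^n \fu$. The images under $\exp$ of the measures $\int a_*(h_{\fa_n}) \, d\beta_n(a)$ form an almost central sequence. They have no atoms if $\fa \neq \{0\}$ and they are absolutely continuous if $\fa = \fg$. By Theorem \ref{thm.AV}, this proves the sufficiency in 1 and 2 and the necessity in 3.

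\emph{Finding amenable subspaces.} Let $\fa$ be an invariant subspace and $(\mu_n)$ an almost central sequence with $\mu_n(U_\fa) = 0$ for all $n$. We claim that $\fg/\fa$ has a nonzero amenable invariant subspace. Restrict $\mu_n$ to $U$, normalize, and push forward by $\exp^{-1}$ and the map $\fg \setminus \fa \to \mathbf{P}(\fg/\fa)$. Any weak$^*$ limit point is a $G$-invariant probability measure $\omega$ on this compact projective space.

Among the subspaces $\fb \subset \fg/\fa$ with $\omega(\mathbf{P}(\fb)) > 0$, consider those of minimal dimension. Two distinct ones intersect in a null set. So those of maximal measure form a nonempty finite $G$-invariant set $\{\fb_1,\ldots,\fb_r\}$. A finite index subgroup $G_0 < G$ preserves each $\fb_i$. By Furstenberg's lemma \cite[Corollary 3.2.2]{Zi84}, a probability measure on $\mathbf{P}(\fb_i)$ that vanishes on all proper projective subspaces has a compact stabilizer in $\PGL(\fb_i)$. Hence the image of $G_0$ in each $\PGL(\fb_i)$ is relatively compact. Put $\fb = \fb_1 + \cdots + \fb_r$. The closure of the image of $G_0$ in $\GL(\fb)$ embeds as a closed subgroup of $\prod_i \GL(\fb_i)$, where it is relatively compact modulo the center. So $\fb$ is amenable and the claim is proved.

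Taking $\fa = \{0\}$ completes the proof of 3. For the necessity in 1 and 2, let $(\mu_n)$ be an almost central sequence of $c_0$ measures and let $\fa$ be an amenable invariant subspace of maximal dimension. Suppose that $\fa \neq \fg$, so that $U_\fa$ is not open. The restriction $\mu'_n$ of $\mu_n$ to $U_\fa$ is $c_0$. Infinitely many $\pi \in \Irr(U)$ have a nonzero $U_\fa$-invariant vector, since $L^2(U/U_\fa)$ is infinite dimensional. For each of them, $\|\pi(\mu'_n)\| \geq \mu_n(U_\fa)$. Thus $\mu_n(U_\fa) = 0$. The claim now gives a larger amenable subspace, which is a contradiction.

In 4, the sufficiency is Theorem \ref{thm.T}. Conversely, an infinite compact normal subgroup of $G$ is topologically finitely generated, so it has a neighborhood basis at $e$ consisting of characteristic open subgroups. Their Haar measures are central and nonatomic, and they converge weakly$^*$ to $\delta_e$. By Theorem \ref{thm.AV}.1, $\cC$ does not have property~(T).
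\end{proof}

When $G$ is the group of $\Q_p$-points of a linear algebraic group, $\Ad$ has closed image and virtually abelian kernel. In that case, the Haagerup property and weak amenability of $\cC$ are both equivalent to amenability of $G$.

We finally turn to trees. A \emph{half-tree} $D$ is the vertex set of one of the two components obtained by deleting an edge. Let $R_D$ be the compact subgroup of $G$ that fixes all vertices outside $D$. Following \cite{CRW17}, we call $G$ \emph{locally decomposable} if $R_D R_{D^c}$ is open for every half-tree $D$. This holds for every group with Tits' independence property.

The preprint \cite{Br15} asserted the Haagerup property and weak amenability for all fixed point planar algebras of trees. The example of $\SL(2,\Q_p)$ in \cite{AV16} shows that both can fail. For locally decomposable groups, the first assertion is true and the second is almost always false. This parallels the behavior of lamplighter groups over free groups, see \cite{CSV12,Oz10}. The decomposition over finite subsets in the proof below is modeled on \cite{JM13}.

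\begin{theorem}\label{thm.tree}
Let $(G,\cG)$ be a graph action where $\cG$ is a tree and $G$ is locally decomposable. Then $\cC$ has the Haagerup property and the AP. It is weakly amenable if and only if $G$ is discrete or amenable.
\end{theorem}
\begin{proof}
Since $G$ acts properly on a tree, $G$ has the Haagerup property and is weakly amenable. So $\cC$ has the AP by Theorem \ref{thm.AP}.

We apply Theorem \ref{thm.perc} to Bernoulli percolation, where the edges are open independently with probability $t<1$. Fix $n$ and let $D_1,\ldots,D_k$ be the components of the complement of the ball $B(o,n)$. The groups $R_{D_i}$ commute and their product $L$ is normal in $K$. It contains the intersection of $G_{B(o,n)}$ with the open subgroups $R_{D_i} R_{D_i^c}$, so $L$ is open.

All but finitely many $\pi \in \Irr(K)$ therefore have no nonzero $L$-invariant vector. For such a $\pi$, the projections $q_i = \pi(h_{R_{D_i}})$ commute and have product zero. Choose an orthonormal basis of joint eigenvectors. Each basis vector $\xi$ satisfies $q_i \xi = 0$ for some $i$. If $S \cap D_i = \emptyset$, then $R_{D_i} \subset G_S$ and $\pi(h_{G_S})\xi = 0$. Since $\mathbb{P}(S \cap D_i \neq \emptyset) = t^{n+1}$, we get that $\tau(\pi) \leq t^{n+1}$. As $n$ is arbitrary, $\tau(\pi) \to 0$. So $\cC$ has the Haagerup property.

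If $G$ is discrete or amenable, $\cC$ is weakly amenable by Theorem \ref{thm.AV}. Assume that $G$ is neither. Because $G$ is locally decomposable and not discrete, there is a half-tree $D$ with $R_D \neq \{e\}$. The action of $G$ is minimal and, by nonamenability, preserves no end and no pair of ends. So every half-tree contains the axis of a hyperbolic element of $G$, see \cite[Section 4]{LB16}. We can thus choose disjoint half-trees $A,B \subset D^c$ and hyperbolic elements $a,b \in G$ with axes in $A$ and $B$.

The set $A^c$ projects to a single vertex of the axis of $a$, so $a^j A^c \subset A$ for all $j \neq 0$. Similarly, $b^j B^c \subset B$. Every nontrivial reduced word in $a,b$ then maps $D$ into $A \cup B$. Hence $\Gamma = \langle a,b \rangle$ is free of rank two and the half-trees $\gamma D$, $\gamma \in \Gamma$, are pairwise disjoint.

The projections $p_\gamma = \lambda(h_{R_{\gamma D}})$ commute. For every finite subset $F \subset \Gamma$, put
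$$z_F = \prod_{\gamma \in F} (1-p_\gamma) \; \prod_{\gamma \notin F} p_\gamma \; .$$
Every open subgroup of $G$ contains all but finitely many $R_{\gamma D}$. Therefore, $\sum_F z_F = 1$. With $\sigma$ as in \eqref{eq.sigma}, we have $\sigma(\gamma) z_F \sigma(\gamma)^* = z_{\gamma F}$.

Suppose that $\cC$ is weakly amenable. Take an almost central sequence of absolutely continuous measures and let $\xi_n$ be the square roots of their densities. Then $\|\sigma(\gamma)\xi_n - \xi_n\| \to 0$. So $F \mapsto \|z_F \xi_n\|^2$ is an asymptotically $\Gamma$-invariant sequence of probability measures on the set of finite subsets of $\Gamma$. The nonamenable group $\Gamma$ acts freely on the nonempty finite subsets, which forces $\|z_\emptyset \xi_n\| \to 1$. It follows that $\|\lambda_r \xi_n - \xi_n\| \to 0$ for all $r \in R_D$. But the $\xi_n$ concentrate at $e$, so $\langle \lambda_r \xi_n,\xi_n\rangle \to 0$ when $r \neq e$. This is a contradiction.
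\end{proof}

\begin{example}
Let $\cG$ be the $(k,l)$-biregular tree with $k \geq 2$ and $l \geq 3$, and let $G$ be the group of all automorphisms preserving $V_\pm$. By \cite[Remark 2.6]{AV16}, the associated hyperfinite subfactor is irreducible and has index $kl$. By Theorem \ref{thm.tree}, its standard invariant has the Haagerup property and the AP, but is not weakly amenable.
\end{example}

\end{document}
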